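\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{definition}{\bf Definition}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{D_{\mathrm{KL}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{\LARGE\bf Distortion Rate Function of Gaussian Sources\\ Sampled by Comparators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distortion-rate function $D(R)$ of a Gaussian stationary source is known to be attained at a finite sampling frequency $f_R$, provided that the encoder receives real-valued samples. We study what happens when the samples are produced by comparators, as they are in an actual converter. The sampler makes $f_s$ binary comparisons per second and may use any linear analog processing and any digital feedback. We prove that $D(R)$ is then never attained, whatever encoder and decoder follow, and that the excess distortion lies between $2^{-(4+o(1))f_s/f_R}$ and $O(2^{-2f_s/f_R})$. If the comparator outputs are only compressed losslessly, $D(R)$ is still approached, and the optimal relative loss in rate is asymptotic to $\ln\ln f_s/(2\ln f_s)$. If they are not compressed, the loss per degree of freedom stays bounded away from zero as the resolution grows. For flat spectra sampled below the Landau rate, we find the optimum exactly in the last two settings. The main tool is a lower bound on the divergence between two Gaussian measures restricted to a polyhedron with few facets.
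\end{abstract}

\section{INTRODUCTION}
Suppose that a noisy Gaussian waveform is to be recorded at a bitrate $R$. Kipnis, Goldsmith, Eldar and Weissman \cite{KGEW} found the least distortion with which this can be done from samples taken at a given frequency. Their analysis leads to a sampling theorem under a bit constraint \cite{KEG}: once the sampling frequency reaches a critical value $f_R$, which is typically below the Nyquist frequency, the distortion-rate function (DRF) is attained exactly.

The samples in this theorem are real numbers. A digital encoder never sees a real number. All it knows about the waveform comes from comparators, each of which reports whether an analog quantity exceeds a threshold. Flash, successive approximation, pipeline and Sigma-Delta converters differ in how they form these quantities from the input and from earlier decisions. Fig.~\ref{fig:model} covers all of them.

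The conclusion of \cite{KGEW} asks how actual conversion techniques compare with the information theoretic bound, and which restrictions create a real trade-off between bitrate and sampling frequency. We address both questions for the whole class in Fig.~\ref{fig:model}. Counting arguments are of no help here. Once the comparators deliver more bits than the encoder may keep, entropy does not prevent a well designed feedback law from steering them to the index of an optimal vector quantizer. We show that geometry does.

\begin{figure}
\centering
\begin{tikzpicture}[>=latex,thick,font=\small,
 b/.style={draw,fill=blue!10,minimum height=0.7cm,align=center}]
\node (z) at (0,0) {$X+\eta$};
\node[b] (l) at (2,0) {linear\\ processing};
\node[b] (c) at (4.6,0) {comparator};
\node[b] (e) at (4.6,-1.4) {Enc};
\node[b] (d) at (2,-1.4) {Dec};
\node (x) at (0,-1.4) {$\hat X$};
\draw[->] (z)--(l);
\draw[->] (l)--(c);
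\draw[->] (c)--(6.2,0)--node[right]{$Y$}(6.2,-1.4)--(e);
\draw[->] (6.2,0)--(6.2,0.9)--node[above]{feedback}(2,0.9)--(l);
\draw[->] (e)--node[above]{$R$}(d);
\draw[->] (d)--(x);
\node at (4.6,-0.6) {$f_s$};
\end{tikzpicture}
\caption{\label{fig:model}One-bit sampling followed by source coding.}
\end{figure}

\subsection{Related work}
The DRF of a Gaussian source observed in noise is due to Dobrushin and Tsybakov \cite{DT}. It was combined with filter-bank sampling in \cite{KGEW} and with general bounded linear sampling in \cite{KEG}. The latter also evaluates pulse code modulation with a linear decoder under a white quantization noise model. Linear processing around scalar quantizers is optimized in \cite{SER}.

Particular architectures have been studied in depth. Entropy-coded scalar quantization loses $0.254$ bits per sample at high resolution \cite{GP}, while a rarely crossed threshold has the optimal slope at zero rate \cite{MN06}. The effect of oversampling on entropy-coded quantizers is analyzed in \cite{ZF,MN10}. Without feedback, the error of an oversampled converter decays only polynomially \cite{TV}, and with feedback it can decay exponentially \cite{Gun,BFNPW}. The successive encoders of \cite{VST,NW,RV} approach the Gaussian DRF by selecting extreme correlations. The scheme in Section~\ref{sec:lossless} is a threshold version of that idea.

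A converter with feedback is a tree-structured vector quantizer with hyperplane tests. The loss of such quantizers has been attributed to the shape of their cells; see the survey \cite{GN}. We know of no earlier proof that this loss survives in high dimension, and of no converse that allows an arbitrary encoder after the tree. In the related problem of estimating a Gaussian mean, Kipnis and Duchi \cite{KD} showed that adaptive one-bit measurements have efficiency $2/\pi$.

The closest antecedent of our method is due to Rademacher and Vempala \cite{RaV}. They bounded from below the variance of the squared norm on a polytope with polynomially many facets, and deduced query lower bounds for geometric algorithms. Their estimate loses a factor logarithmic in the dimension, so it does not yield a loss per time unit. We prove an estimate without this factor, for Gaussian weights and linearly many facets.

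\subsection{Main contributions}
Let $D(R)$ be the DRF with unrestricted access to the noisy waveform, and let $D_1(f_s,R)$ be the least distortion in Fig.~\ref{fig:model} with $f_s$ comparisons per time unit. Our main result states that, for every bounded spectrum and every $R>0$,
\begin{equation}\label{eq:intro}
2^{-(4+o(1))f_s/f_R}\le D_1(f_s,R)-D(R)\le O\big(2^{-2f_s/f_R}\big).
\end{equation}
Thus there is no finite critical frequency for comparators. Coming within $\epsilon$ of the DRF takes $\Theta(f_R\log(1/\epsilon))$ comparisons per time unit. Quantizing the $f_R$ ideal samples one at a time is optimal to within an asymptotic factor of two in this count.

Many systems have no vector quantizer after the converter, and for these we prove much larger losses. With a lossless compressor, the excess distortion is $(1+o(1))\theta R\ln\ln f_s/\ln f_s$, where $\theta$ is the water level. The constant here is exact. With no compressor, a fixed fraction of the quantization error cannot be removed at any resolution. Finally, for a flat spectrum below the Landau rate, neither feedback nor mixing nor nonlinear decoding improves on plain one-bit quantization.

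\subsection{Organization}
Section~\ref{sec:problem} defines the model, and Section~\ref{sec:overview} illustrates the results for a flat spectrum. Section~\ref{sec:cells} expresses the excess distortion through the cells of the sampler. Section~\ref{sec:mmse} treats unlimited bitrate. Section~\ref{sec:main} proves \eqref{eq:intro}, Section~\ref{sec:lossless} treats lossless encoders, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

Information is measured in nats. We write $h$ for differential entropy, $h_b$ for binary entropy and $\mu$ for Lebesgue measure. The positive constants $c,C$ may change from line to line and are universal unless stated otherwise.

\section{Problem Statement}\label{sec:problem}
The source $X(\cdot)$ and the noise $\eta(\cdot)$ are independent, centered, real Gaussian stationary processes with spectral densities $S_X$ and $S_\eta$. The source has finite variance $\sigma_X^2$, and the sampler observes $Z=X+\eta$. The estimate $\tilde X(t)=\E[X(t)|Z(\cdot)]$ has spectral density
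\[
S(f)\triangleq \frac{S_X^2(f)}{S_X(f)+S_\eta(f)},
\]
and we assume that $0<\|S\|_\infty<\infty$. For $R>0$, the benchmark \cite{DT} is
\begin{equation}\label{eq:wf}
\begin{split}
R&=\frac12\int\ln^+[S(f)/\theta]\,df,\\
D(R)&=\mmse_{X|Z}+\int\min\{S(f),\theta\}\,df,
\end{split}
\end{equation}
where $\mmse_{X|Z}=\sigma_X^2-\int S$. The critical frequency is $f_R\triangleq\mu\{S>\theta\}$.

Let $\mathcal Z$ be the mean-square closed linear span of $Z(\cdot)$. It contains every sample of every linearly processed version of $Z$. A \emph{dither} $\omega$, independent of $(X,\eta)$, is known to all parts of the system.

\begin{definition}[one-bit sampler]
A one-bit sampler assigns to each value of $\omega$ a finite binary tree. Each internal node carries some $\zeta\in\mathcal Z$ and $\tau\in\R$, and branches according to whether $\zeta>\tau$. The output $Y$ is the leaf reached from the root, and $N$ is its depth. The sampler has frequency $f_s$ over the horizon $[0,T]$ if $\E N\le f_sT$.
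\end{definition}

In a circuit made of linear elements, comparators and digital logic, each comparator input is an affine function of $Z$ once the earlier decisions are fixed. Every such circuit is therefore a one-bit sampler. By binary search, a quantizer with $2^k$ intervals counts as $k$ comparisons, so $f_s$ may also be read as the raw bitrate of a multi-bit converter.

The encoder maps $(Y,\omega)$ to an index $V$ with $H(V|\omega)\le R\,T$, and the decoder maps $(V,\omega)$ to $\hat X(\cdot)$. The distortion is
\[
D_T=\frac1T\int_0^T\E\big(X(t)-\hat X(t)\big)^2dt .
\]
We study $\liminf_{T\to\infty}\inf D_T$ for three classes of systems.

\subsubsection{Arbitrary encoder} The infimum is over all samplers of frequency $f_s$, encoders and decoders. The result is denoted by $D_1(f_s,R)$.

\subsubsection{Lossless encoder} We require $V=Y$. The result is denoted by $D_e(f_s,R)$.

\subsubsection{No encoder} We take $V=Y$ and store one bit per comparison, so that $R=f_s\ln2$. The result is denoted by $\mmse_1(f_s)$. Since $H(Y|\omega)\le\E N\ln 2$, this is also the value of $D_1$ and $D_e$ at unlimited bitrate.

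In constructions it is enough to meet the constraints on $f_s$ and $R$ asymptotically, because the dither can switch the system off with a vanishing probability.

\section{Overview of the Main Results}\label{sec:overview}
Assume in this section that $\eta\equiv0$, $\sigma_X^2=1$, and $S$ is constant on a set of measure $f_L$ and zero elsewhere. Then $f_R$ equals the Landau rate $f_L$. Put $x=f_s/f_L$ and $\bar R=R/f_L$, so that $D(R)=e^{-2\bar R}$.

With no encoder, Shannon's bound is $4^{-x}$. Theorems~\ref{thm:exact} and~\ref{thm:gap} give
\begin{align*}
\mmse_1(f_s)&=1-2x/\pi, &&x\le1,\\
\mmse_1(f_s)&\ge(1+c)\,4^{-x}, &&x>1/2 .
\end{align*}
Scalar quantization attains $C4^{-x}$, so the second line has the right order.

Now fix $R$ and let $x\to\infty$. With a lossless encoder, Theorem~\ref{thm:lossless} gives
\[
D_e(f_s,R)=e^{-2\bar R}\Big(1+(\bar R+o(1))\frac{\ln\ln x}{\ln x}\Big).
\]
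With an arbitrary encoder, Theorem~\ref{thm:main} gives
\[
16^{-x(1+o(1))}\le D_1(f_s,R)-e^{-2\bar R}\le C4^{-x}.
\]

The reason for the last lower bound is as follows. If a system were optimal, the signal given the index would be Gaussian around its reconstruction. On any one cell of the sampler, however, the signal still follows its prior. The two Gaussian laws would thus have to agree on the cell, which must then be concentrated near a sphere. A polyhedron with few facets can be so concentrated only if it is very small.

\section{The Cells of a One-Bit Sampler}\label{sec:cells}
\subsection{Reduction to Gaussian vectors}
Let $\tilde X_i\in\mathcal Z$ be the Karhunen-Lo\`eve coefficients of $\tilde X$ on $[0,T]$. They are independent, with variances $\|S\|_\infty\ge\lambda_1\ge\lambda_2\ge\cdots$. The Toeplitz distribution theorem \cite[Sec.~4.5]{Berger} states that
\begin{equation}\label{eq:szego}
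\frac1T\sum_ig(\lambda_i)\to\int g(S(f))\,df
\end{equation}
for continuous $g$ with $g(\lambda)=O(\lambda)$ at zero. If $\hat X_i$ are the coefficients of the reconstruction, then
\[
D_T=\mmse_{X|Z}+\frac1T\sum_i\E(\tilde X_i-\hat X_i)^2 .
\]

Fix $a>1$ with $f_a\triangleq\mu\{S>a\theta\}>0$, and let $n$ be the number of $\lambda_i$ exceeding $a\theta$. Then
\begin{equation}\label{eq:n}
(f_a-o(1))T\le n\le\sigma_X^2T/\theta .
\end{equation}
Put $U=(\tilde X_1,\ldots,\tilde X_n)/\sqrt\theta$, and define $\hat U$ from $\hat X$ in the same way. Then $U\sim\mathcal N(0,K)$, where
\begin{equation}\label{eq:K}
aI\preceq K\preceq\beta I,\qquad\beta\triangleq\|S\|_\infty/\theta .
\end{equation}
Let $\Omega$ consist of $\omega$ and all elements of $\mathcal Z$ orthogonal to $U$. It is independent of $U$. Given $\Omega$, each comparison is either constant or tests a half-space. The law of $U$ at a node of depth $m$ is therefore $\mathcal N(0,K)$ restricted to a polyhedron with at most $m$ facets, which we call the \emph{cell} of the node. Define
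\begin{equation}\label{eq:rho}
\rho\triangleq\E\,\KL\big(P_{U|V,\Omega}\,\|\,\mathcal N(\hat U,I)\big),
\end{equation}
and $d\triangleq\E|U-\hat U|^2/n$. We also use the auxiliary observation $W_s=sU+B_s$, where $B$ is an independent standard Brownian motion in $\R^n$.

\begin{prop}[excess distortion]\label{prop:excess}
Uniformly over all systems, as $T\to\infty$,
\begin{equation}\label{eq:excess}
D_T-D(R)\ge\frac{2\theta}{T}\big(\rho+R\,T-H(V|\omega)\big)-o(1).
\end{equation}
Moreover, for all $s>0$,
\begin{align}
\rho&\ge\tfrac n2(d-1-\ln d),\label{eq:d}\\
H(V|\Omega)&\ge\tfrac12\ln\det K-\tfrac n2\ln d,\label{eq:H}\\
H(V|W_s,\Omega)&\le\rho+n/(2s).\label{eq:stable}
\end{align}
\end{prop}
\begin{proof}
Let $j(\lambda)=\frac12\ln^+(\lambda/\theta)+\min\{\lambda,\theta\}/(2\theta)$. Since $V$ is a function of $(U,\Omega)$, we have $H(V|\Omega)=h(U)-h(U|V,\Omega)$. Hence
\begin{align}
\rho&=\tfrac n2\ln2\pi+\tfrac n2d-h(U|V,\Omega)\label{eq:rho2}\\
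&=H(V|\Omega)+\tfrac n2d-\textstyle\sum_{i\le n}j(\lambda_i).\nonumber
\end{align}
The coefficients with $i>n$ are independent and are functions of $\Omega$. The scalar Gaussian rate-distortion bound gives
\[
I(V;\Omega|\omega)+\sum_{i>n}\frac{\E(\tilde X_i-\hat X_i)^2}{2\theta}\ge\sum_{i>n}j(\lambda_i).
\]
Add the two relations and use $H(V|\omega)=I(V;\Omega|\omega)+H(V|\Omega)$. Then \eqref{eq:excess} follows from \eqref{eq:szego} and \eqref{eq:wf}.

The bound $h(U|V,\Omega)\le\frac n2\ln(2\pi ed)$ gives \eqref{eq:d} and \eqref{eq:H}. Finally, let $U'=W_s/s$. As $h(U')\ge h(U)$,
\begin{align*}
H(V|W_s,\Omega)&=I(U;V|\Omega)-I(U';V|\Omega)\\
&\le h(U'|V,\Omega)-h(U|V,\Omega).
\end{align*}
The first term is at most $\frac n2\ln2\pi+\frac12\E|U'-\hat U|^2$, and $\E|U'-\hat U|^2=nd+n/s$. With \eqref{eq:rho2}, this is \eqref{eq:stable}.
\end{proof}

\subsection{A single comparison}
Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and put
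\[
\iota(p)\triangleq\varphi(\Phi^{-1}(p)),\qquad\psi(p)\triangleq\frac{\iota(p)^2}{p(1-p)},
\]
both equal to zero at $p=0,1$. Comparing a standard Gaussian variable with its $p$-quantile reduces its mean squared error by $\psi(p)$. We use the standard facts $\iota''=-1/\iota$, $\psi\le\psi(1/2)=2/\pi$, and
\begin{equation}\label{eq:elem}
\begin{gathered}
c\min\{p,1-p\}\le\iota(p)\le Ch_b(p),\\
\psi(p)\le C\sqrt{p(1-p)}.
\end{gathered}
\end{equation}

Call a density \emph{$\kappa$-log-concave} if it is $e^{-\kappa|x|^2/2}$ times a log-concave function. The property is preserved by restriction to convex sets and affine subspaces, and by orthogonal projection \cite{Prekopa}. For $\kappa>0$, a $\kappa$-log-concave law on $\R$ is the image of the standard Gaussian under an increasing $\kappa^{-1/2}$-Lipschitz map \cite{Caf}.

The next lemma collects two known ideas. Part (i) is a case of Harg\'e's inequality \cite{Harge}. Part (ii) is the isoperimetric argument of Bakry and Ledoux \cite{BL}, run along Eldan's stochastic localization \cite{Eldan}.

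\begin{lemma}\label{lem:one}
Let $U$ be any $\kappa$-log-concave vector, $\kappa>0$, and let $b\in\{0,1\}$ be a function of $U$ with mean $p$. Put $p_s=\E[b|W_s]$.
\begin{enumerate}
\item[(i)] $|\Cov(U,b)|\le\iota(p)/\sqrt\kappa$. Hence observing $b$ reduces the total mean squared error of $U$ by at most $\psi(p)/\kappa$.
\item[(ii)] $\sqrt{\kappa+s}\;\E\,\iota(p_s)$ is non-decreasing in $s\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $0<p<1$. Write the projection of $U$ on a unit vector as $q(\xi)$, with $\xi$ standard Gaussian and $q$ as above. Among events of probability $p$, the covariance with $q(\xi)$ is largest for a tail $\{\xi>z\}$. Since $\xi/\sqrt\kappa-q(\xi)$ is non-decreasing, this covariance is at most $\varphi(z)/\sqrt\kappa$. The reduction in error equals $|\Cov(U,b)|^2/(p(1-p))$, which proves (i).

By the filtering equation, $p_s$ is a continuous martingale with quadratic variation rate $|\Cov(U,b|W_s)|^2$. Given $W_s$, the law of $U$ is $(\kappa+s)$-log-concave, so this rate is at most $\iota(p_s)^2/(\kappa+s)$. It\^o's formula and the boundedness of $\iota\iota'$ give
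\[
\frac{d}{ds}\E\,\iota(p_s)\ge-\frac{\E\,\iota(p_s)}{2(\kappa+s)},
\]
which is (ii).
\end{proof}

\section{MMSE under One-Bit Sampling}\label{sec:mmse}
\subsection{Below the Landau rate}
Let $\hat\psi(x)$ be the supremum of $\E\psi(p)$ over random $p\in[0,1]$ with $\E h_b(p)\le x$.

\begin{theorem}[sub-Landau sampling]\label{thm:exact}
For all $f_s,R>0$,
\begin{align*}
\mmse_1(f_s)&\ge\sigma_X^2-\tfrac2\pi\|S\|_\infty f_s,\\
D_e(f_s,R)&\ge\sigma_X^2-\|S\|_\infty f_s\,\hat\psi(R/f_s).
\end{align*}
Both are equalities when $f_s\le\mu\{S=\|S\|_\infty\}$.
\end{theorem}
\begin{proof}
Fix $\omega$. Let $\xi$ be an orthonormal basis of the span of the samples in the tree and of any finite number of the $\tilde X_i$. At each node, the law of $\xi$ is $1$-log-concave. The conditional means of $\xi$ along the tree form a martingale. By Lemma~\ref{lem:one}(i),
\[
\sum_i\E\big(\E[\tilde X_i|Y,\omega]\big)^2\le\|S\|_\infty\,\E\sum\psi(p).
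\]
The last sum is over the visited nodes, and $p$ is the branching probability at the node. We have $\E\sum h_b(p)=H(Y|\omega)\le R\,T$ and $\E\sum1\le f_sT$. Padding with $p=0$ gives $\E\sum\psi(p)\le f_sT\hat\psi(R/f_s)$. This proves the second bound, and $R=f_s\ln2$ gives the first.

For equality, compare each $\tilde X_i$, $i\le f_sT$, with its $p$-quantile, where the dither draws $p$ from a law approaching the supremum. Under the stated condition, \eqref{eq:szego} shows that the average of these $\lambda_i$ tends to $\|S\|_\infty$.
\end{proof}

\subsection{Arbitrary resolution}
At high resolution the number of comparisons per degree of freedom grows without bound, and one might hope that the cells become round. The next theorem rules this out.

\begin{theorem}[uniform loss]\label{thm:gap}
There is a universal constant $c>0$ such that, for every $S$ and $f_s>0$,
\[
\mmse_1(f_s)\ge D(R)+c\,\theta\,\mu\{S>2\theta\},
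\]
where $R=f_s\ln2$ and $\theta$ is given by \eqref{eq:wf}.
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:gap}. An unbalanced comparison wastes part of its bit. A balanced one cuts through the bulk of a convex cell, which makes its outcome sensitive to small noise. By \eqref{eq:stable}, such sensitivity costs distortion.
\end{proof}

\section{DRF under One-Bit Sampling}\label{sec:main}
\subsection{Lower bound}
An arbitrary encoder can merge cells, so noise sensitivity of $Y$ says nothing about $V$. We use instead a property that every individual cell has. For a probability measure $\nu$, let $\nu|_P$ be its normalized restriction to $P$.

\begin{theorem}[Gaussian measures on a polyhedron]\label{thm:poly}
Let $\gamma=\mathcal N(0,K)$ on $\R^n$, with $K$ as in \eqref{eq:K}, and let $t\ge2$. Let $P$ be a polyhedron with at most $3t^2n$ facets and $\gamma(P)\ge e^{-tn}$. Then for every $\hat u\in\R^n$,
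\[
\KL\big(\gamma|_P\,\big\|\,\mathcal N(\hat u,I)|_P\big)\ge n\,t^{-C}e^{-4t},
\]
where $C$ depends only on $a$ and $\beta$.
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:poly}. It bounds the variance of the log-likelihood ratio from below, using a gradient field that is slowed down near the facets.
\end{proof}

\begin{prop}\label{prop:finite}
If $t\ge2$ and $\E N\ln2\le(t-1)n$, then every encoder and decoder satisfy $\rho\ge n\,t^{-C}e^{-4t}$, where $C$ depends only on $a$ and $\beta$.
\end{prop}
\begin{proof}
Let $P$ be the cell of the leaf $Y$. Given $\Omega$, the leaf is a function of $U$, and $V$ is a function of the leaf. The chain rule for divergence, applied to \eqref{eq:rho}, gives
\[
\rho\ge\E\,\KL\big(\gamma|_P\,\big\|\,\mathcal N(\hat U,I)|_P\big).
\]
Now $\E\ln(1/\gamma(P))=H(Y|\Omega)\le(t-1)n$. By Markov's inequality, $\gamma(P)\ge e^{-tn}$ with probability at least $1/t$, while $N>3t^2n$ with probability less than $1/(2t)$. Theorem~\ref{thm:poly} therefore applies with probability at least $1/(2t)$.
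\end{proof}

\subsection{Main result}
\begin{theorem}[arbitrary encoder]\label{thm:main}
Let $R>0$. Then $D_1(f_s,R)>D(R)$ for every finite $f_s$. As $f_s\to\infty$,
\[
2^{-(4+o(1))f_s/f_R}\le D_1(f_s,R)-D(R)\le C\sigma_X^2\,2^{-2f_s/f_R}.
\]
\end{theorem}
\begin{proof}
Fix $a>1$ with $f_a>0$, and put $t=2+f_s\ln2/f_a$. By \eqref{eq:n}, Proposition~\ref{prop:finite} applies for large $T$. Then \eqref{eq:excess} gives
\[
D_1(f_s,R)-D(R)\ge2\theta f_a\,t^{-C(a,\beta)}e^{-4t}>0 .
\]
Let $f_s\to\infty$ and then $a\downarrow1$. Since $f_a\uparrow f_R$, the lower bound follows.

For the upper bound, let $k=\lfloor f_s/f_R\rfloor$. Quantize each $\tilde X_i$, $i\le f_RT$, with the optimal scalar quantizer having $2^k$ intervals. This takes $k$ comparisons. The centroid $\bar X_i$ has variance at most $\lambda_i$ and mean squared error at most $C4^{-k}\lambda_i$ \cite{GN}. With $w_i=(1-\theta/\lambda_i)^+$ and independent standard Gaussians $\xi_i$, use the test channel
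\[
\hat X_i=w_i\bar X_i+\sqrt{\theta w_i}\,\xi_i .
\]
Its mutual information is at most $\frac12\ln^+(\lambda_i/\theta)$, and
\[
\E(\tilde X_i-\hat X_i)^2\le\min\{\lambda_i,\theta\}+C4^{-k}\lambda_i .
\]
A channel with mutual information $I$ can be simulated from a dither and an index of conditional entropy $I+O(\ln(I+2))$ \cite{LE}. Apply this to the product of the test channels, and set the other $\hat X_i$ to zero. By \eqref{eq:szego}, the rate is at most $R+o(1)$ and $\sum_{i>f_RT}(\lambda_i-\theta)^+=o(T)$. The distortion is thus at most $D(R)+C4^{-k}\sigma_X^2+o(1)$.
\end{proof}

\subsection{Discussion}
\begin{enumerate}
\item[(i)] The frequency $f_R$ keeps an operational meaning. With real-valued samples it is the point at which the excess distortion vanishes. With comparators it sets the scale on which the excess decays. The Nyquist frequency plays no role and may be infinite.
\item[(ii)] The converse also covers piecewise linear analog elements, such as limiters, rectifiers and folding amplifiers, provided that identifying the active piece is counted in $f_s$.
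\item[(iii)] Proposition~\ref{prop:finite} holds in every dimension and is a complexity bound for lossy compression. For $n$ i.i.d.\ Gaussian variables at a fixed positive rate, a linear decision tree that comes within $\epsilon$ of the DRF needs expected depth $(\frac14-o(1))\,n\log_2(1/\epsilon)$, however the codebook is designed. The same bound applies to the number of rectifiers and output thresholds in a piecewise linear neural encoder.
\end{enumerate}

\section{Lossless Encoding of the Samples}\label{sec:lossless}
Theorem~\ref{thm:gap} relies on charging a full bit for each comparison. An entropy coder makes very unbalanced comparisons cheap, and this is enough to approach the DRF with no lossy digital stage. The price in sampling frequency is given by the next theorem.

\begin{theorem}[lossless encoder]\label{thm:lossless}
Let $R>0$. As $f_s\to\infty$,
\[
D_e(f_s,R)=D(R)+(1+o(1))\,\theta R\,\frac{\ln\ln f_s}{\ln f_s}.
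\]
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:lossless}. In a nearly optimal system, almost all the information is carried by rare outcomes, each worth at most about $\ln f_s$ nats. A rare outcome places the signal very close to its threshold. This resolves one direction too finely and wastes about $\frac12\ln\ln f_s$ nats.
\end{proof}

\subsubsection*{Remarks}
\begin{enumerate}
\item[(i)] Since $D'(R)=-2\theta$, the theorem says that a fraction $\ln\ln f_s/(2\ln f_s)$ of the rate is lost. To first order, this fraction depends on neither the spectrum, the noise nor the rate.
\item[(ii)] An excess distortion $\epsilon$ requires $f_s=\exp\Theta(\epsilon^{-1}\ln\epsilon^{-1})$ with a lossless encoder, but only $f_s=\Theta(\ln\epsilon^{-1})$ with a lossy one.
\end{enumerate}

\section{Conclusions and Future Work}\label{sec:conclusion}
We have studied the combined sampling and source coding problem when the analog signal is reached only through comparators. No such system attains the DRF at a finite sampling frequency. How fast it can be approached depends on the digital stage: exponentially with a lossy encoder, at the rate $\ln\ln f_s/\ln f_s$ with a lossless one, and only up to a constant factor in quantization error with none.

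Two constants remain undetermined. The exponent in Theorem~\ref{thm:main} is located only between $2$ and $4$. The constant in Theorem~\ref{thm:gap} is not computed, and we do not know whether the true high-resolution loss is the $1.53$~dB of cubic cells. Our converses also use convexity of the cells, so they do not cover binary quantizers with unboundedly many intervals at the cost of one comparison.

\appendices
\section{Proof of Theorem~\ref{thm:gap}: uniform loss}\label{app:gap}
\begin{lemma}\label{lem:flat}
Let $(\zeta,W)$ have a log-concave density on $\R\times\R^k$, with $\frac14\le\Pr(\zeta>0)\le\frac34$. Then $p=\Pr(\zeta>0|W)$ satisfies
\[
\E\sqrt{p(1-p)}\le C\,\E\min\{p,1-p\}.
\]
\end{lemma}
\begin{proof}
We first take $k=1$ and allow $\Pr(\zeta>0)\in[\frac15,\frac45]$. After an affine map of the plane, the density $g$ has zero mean and identity covariance. Then $g(x)\le Ce^{-c|x|}$ everywhere, and $g\ge c$ on a disc of radius $c$ about the origin \cite[Sec.~5]{LV}. The set $\{\zeta=0\}$ is a line $\mathcal L$. The level sets of $W$ are parallel lines that cross $\mathcal L$ at an angle with sine $\sigma>0$.

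Each side of $\mathcal L$ has mass at least $1/5$. By the upper bound on $g$, an open side not containing the origin has a point $x_1$ with $|x_1|\le C$, $g(x_1)\ge c$, and distance at least $c$ from $\mathcal L$. By log-concavity, $g\ge c$ on the convex hull of $x_1$ and the central disc. This hull contains a disc of radius $c$ centered on $\mathcal L$.

For $y\in\mathcal L$, let $g_\pm(y)$ be the integrals of $g$ over the two halves of the level line through $y$. The disc just found gives
\[
\E\min\{p,1-p\}=\sigma\int_{\mathcal L}\min\{g_+,g_-\}\,dy\ge c\sigma .
\]
On one of the two half-lines, $|x|^2\ge|y|^2+|x-y|^2$. Thus one of $g_\pm(y)$ is at most $Ce^{-c|y|}$ and the other is at most $C$. Hence
\[
\E\sqrt{p(1-p)}=\sigma\int_{\mathcal L}\sqrt{g_+g_-}\,dy\le C\sigma,
\]
which proves the planar case.

For general $k$, both sides of the inequality are continuous under $L_1$ convergence of the density $g(z,w)$. Convolving with a narrow Gaussian, we may assume that $g_\pm(w)=\int_{\pm z>0}g(z,w)dz$ are continuous and that $\bar p=\int g_+\in[\frac15,\frac45]$. If the inequality failed, the functions
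\begin{align*}
F_1&=\sqrt{g_+g_-}-C\min\{g_+,g_-\},\\
F_2&=(1-\bar p)g_+-\bar p\,g_-
\end{align*}
would satisfy $\int F_1>0$ and $\int F_2=0$. The localization lemma \cite[Sec.~2]{KLS} states that the same two relations then hold for integration along some segment $w(u)$, $u\in[0,1]$, with weight $\ell(u)^{k-1}$, where $\ell\ge0$ is affine. The log-concave function $g(z,w(u))\ell(u)^{k-1}$, once normalized, would contradict the planar case.
\end{proof}

We now prove the theorem. If $\mu\{S>2\theta\}=0$, it is the usual converse. Otherwise take $a=2$ and $V=Y$. Call a node \emph{balanced} if each outcome has probability at least $1/4$, given $\omega$ and given that the node is reached. Let $N_u$ be the expected number of unbalanced nodes visited. Then
\[
R\,T-H(Y|\omega)\ge\big(\ln2-h_b(\tfrac14)\big)N_u .
\]
By \eqref{eq:excess}, \eqref{eq:n} and \eqref{eq:d}, it suffices to prove $\rho\ge cn$ under the assumptions $N_u\le n/24$ and $d\le4/3$.

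At each node, let $p_s$ be the branching probability given $(W_s,\Omega)$. As $K\succeq2I$, the least total squared error in estimating $U$ from $(W_1,\Omega)$ is at least $2n/3$. Once $Y$ is also known, the estimate $(\hat U+W_1)/2$ has error $n(d+1)/4\le7n/12$. Given $(W_1,\Omega)$, the law of $U$ at every node is $1$-log-concave. Summing Lemma~\ref{lem:one}(i) over the visited nodes gives $\E\sum\psi(p_1)\ge n/12$. Since $\psi\le1$, the balanced nodes contribute at least $n/24$.

Fix $\omega$ and a balanced node with comparison $\zeta>\tau$. Let $W$ consist of $W_1$ and a basis for the components orthogonal to $U$ of the finitely many samples in the tree. Then $p_1=\Pr(\zeta>\tau|W)$ at this node. If $\zeta$ is orthogonal to $U$, then $\psi(p_1)=0$. Otherwise $(\zeta-\tau,W)$ has a log-concave density at the node, being a linear image of a Gaussian vector conditioned on a convex set. In both cases, Lemma~\ref{lem:flat} and \eqref{eq:elem} give $\E\psi(p_1)\le C\,\E\iota(p_1)$ at the node.

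Thus $\E\sum\iota(p_1)\ge cn$. For $s\ge1$, Lemma~\ref{lem:one}(ii), applied given $\Omega$, and \eqref{eq:elem} yield
\[
H(Y|W_s,\Omega)=\E\sum h_b(p_s)\ge cn/\sqrt s .
\]
By \eqref{eq:stable}, $\rho\ge n\big(c/\sqrt s-1/(2s)\big)$. A large universal $s$ completes the proof.

\section{Proof of Theorem~\ref{thm:poly}: Gaussian measures on a polyhedron}\label{app:poly}
In this appendix, constants may depend on $a$ and $\beta$. Up to a null set,
\[
P=\{x:\ \ell_j(x)>0,\ j=1,\ldots,m\},
\]
with $\ell_j$ affine and $m\le3t^2n$. Let $F$ be the logarithm of the density of $\mathcal N(\hat u,I)$ with respect to $\gamma$. It is quadratic with Hessian $-\Lambda$, where $\Lambda=I-K^{-1}$ and $cI\preceq\Lambda\preceq I$.

\subsection{Reduction to a variance}
Let $\nu_s$ be the probability measure on $P$ proportional to $e^{sF}\gamma$. Put $\Gamma(s)=\ln\E_{\nu_0}\exp\big(s(F-\E_{\nu_0}F)\big)$. The divergence to be bounded is
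\begin{equation}\label{eq:Gamma}
\Gamma(1)=\int_0^1(1-s)\Var_{\nu_s}(F)\,ds .
\end{equation}
We may assume $\Gamma(1)\le n$. Fix $s\in[0,\frac12]$, and write $\nu=\nu_s$ and $\E=\E_\nu$. Since $\Gamma$ is convex, nonnegative and non-decreasing on $[0,1]$,
\[
\KL(\nu\|\nu_0)=s\Gamma'(s)-\Gamma(s)\le(1-s)\Gamma'(s)\le n .
\]
Hence $\KL(\nu\|\gamma)\le(t+1)n$. The density of $\gamma$ is at most one, and $\E_\gamma\exp(x^\top K^{-1}x/4)=2^{n/2}$. Therefore
\begin{equation}\label{eq:nu}
h(\nu)\ge-(t+1)n,\qquad\E|x|^2\le Ctn,
\end{equation}
the second by the variational formula for divergence. By \eqref{eq:Gamma}, it suffices to show $\Var(F)\ge n\,t^{-C}e^{-4t}$.

\subsection{Many directions are far from the facets}
Put $g_j=\nabla\ln\ell_j$ and $G_0=I+\sum_jg_jg_j^\top$. We claim that
\begin{equation}\label{eq:det}
\tfrac12\E\ln\det G_0\le nt',\qquad t'\triangleq t+C\ln t .
\end{equation}
Define $y_i=x_i$ for $i\le n$, and $y_{n+j}=\ln(\ell_j/\E\ell_j)$. Then $G_0=\sum_k\nabla y_k\nabla y_k^\top$. Each $\ell_j$ is a positive log-concave variable, so it exceeds its mean with probability at least $1/e$ \cite[Sec.~5]{LV}. Log-concavity of its tail function gives $\Pr(\ell_j\le u\,\E\ell_j)\le u$ for $u\le1$. With Markov's inequality for the upper tail, $\E y_{n+j}^2\le C$. Thus $\E|y|^2\le Ct^2n$.

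For each of the $M=\binom{n+m}{n}\le(Ct^2)^n$ sets $J$ of $n$ indices, let $\Delta_J(x)$ be the absolute Jacobian of $x\mapsto(y_k)_{k\in J}$. This map is an affine map followed by increasing functions of the coordinates. It is therefore injective on $P$ unless $\Delta_J\equiv0$. Consequently
\[
q_J\triangleq\Delta_J\prod_{k\in J}\frac1{\pi(1+y_k^2)}
\]
has integral at most one over $P$. The Cauchy-Binet formula gives $\det G_0=\sum_J\Delta_J^2$. By the inequality of arithmetic and geometric means,
\[
\sqrt{\det G_0}\le\sqrt M\,\pi^n\Big(1+\frac{|y|^2}{n}\Big)^n\sum_Jq_J .
\]
Jensen's inequality gives $\E\ln\sum_Jq_J\le\ln M-h(\nu)$ and $\E\ln(1+|y|^2/n)\le C\ln t$. With \eqref{eq:nu}, this proves \eqref{eq:det}.

Now set $r=e^{-t'-1}$ and
\[
G=r^{-2}I+\sum_jg_jg_j^\top,\qquad A=G^{-1}\preceq r^2I .
\]
All eigenvalues of $G_0$ are at least one. By \eqref{eq:det}, the expected number of them above $r^{-2}$ is at most $nt'/(t'+1)$. Each of the others gives an eigenvalue of $A$ that is at least $r^2/2$. Hence
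\begin{equation}\label{eq:trA}
\E\Tr(A\Lambda)\ge c\,nr^2/t .
\end{equation}

\subsection{A vector field that stays inside the cell}
The matrix $G$ is the regularized Hessian of the logarithmic barrier of $P$. Define
\[
v=A\nabla F,\qquad Q=v\cdot\nabla F,\qquad\alpha=\E Q .
\]
Then
\begin{equation}\label{eq:Q}
Q=v^\top Gv=r^{-2}|v|^2+\sum_j(g_j\cdot v)^2\le|\nabla F|^2 .
\end{equation}
The Jacobian matrix of $g_j$ is $-g_jg_j^\top$, so that of $v$ is
\[
Dv=A\Big(-\Lambda+2\sum_j(g_j\cdot v)\,g_jg_j^\top\Big).
\]
The vectors $e_j=A^{1/2}g_j$ satisfy $\sum_je_je_j^\top\preceq I$. Hence $\sum_j|e_j|^4\le n$, and $\|\sum_jz_je_je_j^\top\|_F\le|z|$ for every $z\in\R^m$, where $\|\cdot\|_F$ is the Frobenius norm. The latter is the strong self-concordance property used in \cite{LLV}. It follows that
\begin{align}
|\mathrm{div}\,v+\Tr(A\Lambda)|&\le2\sqrt{nQ},\label{eq:div}\\
\Tr\big((Dv)^2\big)=\|G^{1/2}Dv\,A^{1/2}\|_F^2&\le2nr^4+8Q.\label{eq:frob}
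\end{align}

The density of $\nu$ on $P$ is proportional to $e^{-\Psi}$, where $\Psi=\frac12x^\top K^{-1}x-sF$ and $0\prec\nabla^2\Psi\preceq I$. For a smooth field $u$ on $P$, put $\delta u=\mathrm{div}\,u-u\cdot\nabla\Psi$. We claim that $\E\,\delta u=0$ whenever $u^\top Gu$ and $|\delta u|$ are bounded by polynomials in $|x|$.

To see this, let $\chi$ be a smooth function that increases from zero on $(-\infty,-2]$ to one on $[-1,\infty)$. Put $\chi_L=\prod_j\chi(L^{-1}\ln\ell_j)$. The field $\chi_Lu$ vanishes near the boundary, so the divergence theorem and Gaussian decay give $\E[\chi_L\delta u]=-\E[u\cdot\nabla\chi_L]$. Moreover,
\[
|u\cdot\nabla\chi_L|\le\frac CL\sum_j|g_j\cdot u|\le\frac{Cm}{L}\sqrt{u^\top Gu}.
\]
Letting $L\to\infty$ proves the claim.

By \eqref{eq:Q}--\eqref{eq:frob}, the claim applies to $v$, to $Fv$, and to $u=(\delta v)v-(Dv)v$. For the last field, direct differentiation gives
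\[
\delta u=(\delta v)^2-\Tr\big((Dv)^2\big)-v^\top\nabla^2\Psi\,v .
\]
We obtain, respectively,
\begin{equation}\label{eq:ibp}
\E\,\delta v=0,\quad\E[F\,\delta v]=-\alpha,\quad\E(\delta v)^2\le2nr^4+9\alpha .
\end{equation}

\subsection{Conclusion}
We have $\delta v=\mathrm{div}\,v-v\cdot K^{-1}x+sQ$. The first relation in \eqref{eq:ibp}, together with \eqref{eq:nu}, \eqref{eq:Q} and \eqref{eq:div}, gives
\[
\E\Tr(A\Lambda)\le C\sqrt{tn\alpha}+\alpha .
\]
Comparison with \eqref{eq:trA} yields $\alpha\ge c\,nr^4/t^3$. By \eqref{eq:ibp} and the Cauchy-Schwarz inequality,
\[
\Var(F)\ge\frac{\alpha^2}{2nr^4+9\alpha}\ge\frac{c\,nr^4}{t^6}.
\]
Since $r^4\ge t^{-C}e^{-4t}$ and $t\ge2$, the proof is complete.

\section{Proof of Theorem~\ref{thm:lossless}: lossless encoder}\label{app:lossless}
Put $\epsilon=\ln\ln f_s/(2\ln f_s)$. Constants here may depend on $S$, $R$ and $a$. The limit $T\to\infty$ is taken before $f_s\to\infty$.

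\subsection{Achievability}
Choose $p<1/2$ with $h_b(p)=R/f_s$. Let $z=\Phi^{-1}(1-p)$ and $L=\ln(1/p)$. Then $L\sim\ln f_s$ and $z^2=2L-\ln L+O(1)$. Also $\psi(p)=p(z^2+O(1))$ and $h_b(p)=p(L+O(1))$. Hence
\begin{equation}\label{eq:ratio}
\frac{\psi(p)}{2h_b(p)}=1-(1+o(1))\epsilon .
\end{equation}

Consider a standard Gaussian vector in $\R^m$, with initial estimate zero. At stage $k=0,1,\ldots$, put $\sigma_k^2=(1-\psi(p))^k$ and let the dither draw a uniformly random orthonormal basis. Compare each coordinate of the current error in this basis with $\sigma_kz$. If the outcome is $b\in\{0,1\}$, add
\[
\sigma_k\,\frac{\iota(p)}{p(1-p)}\,(b-p)
\]
to that coordinate of the estimate. The estimate depends only on the dither and on earlier outcomes, so these are admissible comparisons.

Suppose that the squared error per coordinate before stage $k$ tends to $\sigma_k^2$ in probability as $m\to\infty$. In the new basis the error is spherically symmetric, so the empirical law of its coordinates tends to $\mathcal N(0,\sigma_k^2)$, together with its second moment. Each outcome thus equals one with probability tending to $p$, and the new squared error per coordinate tends to $\sigma_{k+1}^2$. By induction this holds at all stages. It also holds in mean, since each update has norm $O(\sqrt m)$. So $k$ stages use $k$ comparisons per coordinate and, asymptotically, have entropy at most $kh_b(p)$ and error $(1-\psi(p))^k$ per coordinate. By symmetry the mean squared error is the same in all the original coordinates.

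Let $R_i=\frac12\ln(\lambda_i/\theta)$ for $\lambda_i>\theta$. Apply the scheme to consecutive groups of $m$ variables $\tilde X_i/\sqrt{\lambda_i}$, using $\lfloor\min_iR_i/h_b(p)\rfloor$ stages in each group. Let $T\to\infty$ and then $m\to\infty$. The $R_i$ are monotone and bounded, so their variation within groups is negligible. The rate is at most $R$ and the frequency is at most $R/h_b(p)=f_s$. The error in coefficient $i$ is asymptotically at most
\[
\lambda_ie^{-\psi(p)(R_i/h_b(p)-1)}=\theta e^{2R_i(1+o(1))\epsilon+\psi(p)},
\]
by \eqref{eq:ratio}. Since $\psi(p)=O(1/f_s)$, summing over $i$ gives distortion at most $D(R)+(2+o(1))\theta R\epsilon$.

\subsection{Converse}
Fix $a>1$ with $f_a>0$, and let $R_a=\frac12\int_{S>a\theta}\ln(S/\theta)df$. We show that
\begin{equation}\label{eq:goal}
\rho\ge(R_a-o(1))\,\epsilon T .
\end{equation}
The theorem then follows from \eqref{eq:excess}, because $R_a\uparrow R$ as $a\downarrow1$. We may assume $\rho\le R\epsilon T$. Then \eqref{eq:n} and \eqref{eq:d} give $d=1+o(1)$, and \eqref{eq:H} gives
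\begin{equation}\label{eq:total}
\E\sum h_b(p)=H(Y|\Omega)\ge(R_a-o(1))T .
\end{equation}
The sum is over the visited nodes. From now on we condition on $\Omega$, and $p=e^{-L}$ denotes the probability of the \emph{less likely} outcome at a node. The law of $U$ at each node is $\beta^{-1}$-log-concave.

Let $L_0$ be a large constant and $L_1=\ln f_s+2\ln\ln f_s$. Call a node \emph{rare} if $L_0\le L\le L_1$. Nodes with $L>L_1$ contribute at most $f_sTh_b(e^{-L_1})=o(T)$ to \eqref{eq:total}. Let $N_0$ be the expected number of visited nodes with $L<L_0$. Lemma~\ref{lem:one}(ii), \eqref{eq:elem} and \eqref{eq:stable} give
\[
\frac{c\,\iota(e^{-L_0})N_0}{\sqrt{1+\beta s}}\le H(Y|W_s,\Omega)\le\rho+\frac n{2s}.
\]
Taking $s=1/\epsilon$ shows that $N_0=O(T\sqrt\epsilon)$. Therefore
\begin{equation}\label{eq:rare}
\E\sum_{\text{rare}}h_b(p)\ge(R_a-o(1))T .
\end{equation}

Attach to each node a subspace $\mathcal E\subseteq\R^n$, starting with $\{0\}$ at the root. When the less likely outcome occurs at a rare node, add the normal of its hyperplane to $\mathcal E$. Otherwise leave $\mathcal E$ unchanged. Let $U_{\mathcal E}$ be the orthogonal projection of $U$, and let $\Pi=-h(U_{\mathcal E})$, computed under the law at the node. Then $\Pi=0$ at the root. At a leaf, project both measures in \eqref{eq:rho} on $\mathcal E$. The projected Gaussian density is at most one, so
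\begin{equation}\label{eq:pot}
\rho\ge\E\,\Pi(Y).
\end{equation}

Conditioning reduces entropy, so the expected increment of $\Pi$ at a node that is not rare is nonnegative. We claim that at a rare node it is at least
\begin{equation}\label{eq:inc}
p\,(\tfrac12\ln L-C_1),
\end{equation}
with $C_1\ge0$ independent of $L_0\ge2$. Let $b$ be the indicator of the less likely outcome. If the normal lies in $\mathcal E$, the increment is $I(b;U_{\mathcal E})=h_b(p)\ge pL$, and the claim holds.

Otherwise, let $u$ be the new orthonormal coordinate, and put $p'=\E[b|U_{\mathcal E}]$. Given $U_{\mathcal E}$, the variable $u$ is an increasing $\sqrt\beta$-Lipschitz image of a standard Gaussian $\xi$, and $\{b=1\}$ is a tail event of probability $p'$. The entropy of $\xi$ given $\xi>z$ is at most $\frac12\ln(2\pi e)$. For $z>0$ it is also at most $1-\ln z$, since the mean overshoot is at most $1/z$. Hence the entropy of $u$, given $b=1$ and the value of $U_{\mathcal E}$, is at most $C-\frac12\ln(1+\ln(1/p'))$. By the chain rule, the expected increment is at least
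\[
\E\Big[d_b(p'\|p)+\tfrac12p'\ln\big(1+\ln(1/p')\big)\Big]-Cp,
\]
where $d_b$ is the binary divergence and $\E\,d_b(p'\|p)=I(b;U_{\mathcal E})$. Both terms in the bracket are nonnegative. If $p'\le\sqrt p$, the second is at least $\frac12p'\ln(L/2)$. If $p'>\sqrt p$, the first is at least
\[
p'\big(\ln(p'/p)-1\big)\ge p'(L/2-1)\ge\tfrac12p'\ln(L/2).
\]
Since $\E p'=p$, this proves \eqref{eq:inc}.

Choose $L_0$ so that $(\frac12\ln L-C_1)/(L+1)$ is positive and decreasing for $L\ge L_0$. As $h_b(p)\le p(L+1)$, relations \eqref{eq:pot} and \eqref{eq:inc} give
\[
\rho\ge\frac{\frac12\ln L_1-C_1}{L_1+1}\;\E\sum_{\text{rare}}h_b(p).
\]
The first factor is $(1+o(1))\epsilon$. With \eqref{eq:rare}, this proves \eqref{eq:goal}.

\end{document}
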